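\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title[Bundles on non-K\"ahler elliptic threefolds]
{The existence problem for vector bundles on non-K\"ahler elliptic threefolds over K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which topological vector bundles of rank at least four admit a holomorphic structure on a non-K\"ahler principal elliptic bundle over a K3 surface. The Chern class of the elliptic bundle is assumed to be of type $(1,1)$, and two special kinds of elliptic K3 surfaces are excluded. The conditions are that $c_1$ be the class of a holomorphic line bundle, that $c_2$ be the class of an effective curve, and that $c_3$ vanish when $c_2$ is torsion. We also compute the effective curve classes. In every rank at least three, we construct stable bundles with fixed $c_1$ and $c_2$ and arbitrary Euler characteristic.
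\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions about vector bundles on a compact complex manifold is which topological bundles carry a holomorphic structure. On projective threefolds it was answered by B\u{a}nic\u{a} and Putinar \cite{BP}: the Chern classes must be algebraic, and nothing more is required. On non-algebraic manifolds there are further obstructions, first analysed for surfaces by B\u{a}nic\u{a} and Le Potier \cite{BL}. For non-K\"ahler elliptic surfaces, Br\^{\i}nz\u{a}nescu and Moraru settled the rank-2 case with spectral covers \cite{BM1}, and then classified the bundles with a twisted Fourier-Mukai transform \cite{BM2}. Part of their motivation lay one dimension higher, in the non-K\"ahler principal elliptic bundles of string theory.

This article treats the best known of these threefolds, the principal elliptic bundles $\pi:X\to S$ over a K3 surface whose Chern class $c$ is non-zero and of type $(1,1)$. They have trivial canonical bundle. They were studied by Goldstein and Prokushkin \cite{GP}, and include the manifolds on which Fu and Yau solved the Strominger system \cite{FY}. The bundles used in that context are pullbacks from $S$ twisted by line bundles \cite{BBFTY}, and Verbitsky proved that all stable bundles are of this kind when the fibration is positive \cite{Ve}. Br\^{\i}nz\u{a}nescu, Halanay, and Trautmann extended the twisted Fourier-Mukai transform to every dimension \cite{BHT}. However, the transform does not decide existence. A spectral cover must support a sheaf twisted by a non-torsion gerbe, which is automatic for a curve but is a transcendental condition for a surface.

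We solve the existence problem on $X$ in every rank $r\geq4$, provided that $S$ does not have algebraic dimension one and has no isotrivial elliptic fibration whose fibre is orthogonal to $c$. A topological bundle then has a holomorphic structure if and only if $c_1\in NS(X)$, $c_2$ is the class of an effective curve, and $c_3=0$ whenever $c_2$ is torsion (Theorem \ref{main}). The criterion is explicit, because a class is effective exactly when its image in $S$ is a sum of curves orthogonal to $c$ (Theorem \ref{curves}). We also show that if $r\geq3$ and $\pi_*c_2$ is very ample, then all possible values of $c_1$ and $c_3$ are taken by bundles that are stable for every Gauduchon metric (Theorem \ref{stable}). Rank two, and the remaining cases in rank three, are left open.

The necessity of the conditions comes from the quasi-periodicity of the spectral sheaf used in \cite{Mo,BM2}. For sufficiency, we must find curves in $S$ that lift to $X$, and spectral covers on which the gerbe is trivial. We reduce both problems to an infinitesimal criterion, following Green's argument for the density of the Noether-Lefschetz locus \cite{CHM} and its use by Voisin for integral Hodge classes \cite{V1}. The criterion is needed for a given class on a given K3 surface, so we can neither pass to a large multiple nor take $S$ general. We obtain it from the Ax-Schanuel theorem \cite{BT}. This way of using Ax-Schanuel goes back to Andr\'e, Corvaja, Zannier, and Gao \cite{ACZ}, and was developed for Hodge loci in \cite{BKU,ES,KU,Mas}.

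Section 2 describes line bundles and spectral covers and proves the necessary conditions. The Hodge-theoretic statement is proved in Section 3 and applied to curves in Section 4. The existence theorem is proved in Section 5, and the last section is devoted to stable bundles.

\section{Line bundles and spectral covers}

Let $S$ be a K3 surface, $T=\C/\Lambda$ an elliptic curve, and $\pi:X\to S$ a holomorphic principal $T$-bundle, with fibres $T_p=\pi^{-1}(p)$. Fix a basis $e_1,e_2$ of $\Lambda$ and write the Chern class of $\pi$ as
\[ c=\omega_1\otimes e_1+\omega_2\otimes e_2\in H^2(S,\Lambda). \]
We always assume that $c\neq0$ and that $\omega_1,\omega_2\in NS(S)=\mathrm{Pic}(S)$. Let $c^\perp\subset H^2(S,\Z)$ be the orthogonal complement of $\omega_1,\omega_2$, and let $m$ be the largest integer dividing both classes.

\subsection{Topological invariants}
In the Leray spectral sequence of $\pi$, the differential $d_2$ is contraction with $c$. This gives $H^2(X,\Z)=H^2(S,\Z)/\langle\omega_1,\omega_2\rangle$ and an exact sequence
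\begin{equation}\label{H4}
0\to(\Z/m)[T]\to H^4(X,\Z)\xrightarrow{\ \pi_*\ }c^\perp\to0,
\end{equation}
where $[T]$ is the class of a fibre. In particular, $X$ is not K\"ahler. The canonical bundle of $X$ is trivial and its rational Chern classes vanish. For a topological bundle $E$, we set
\[ \eta(E):=\pi_*c_2(E)=-\pi_*ch_2(E),\qquad
\chi(E):=\int_Xch_3(E)=\tfrac12(c_3-c_1c_2). \]
By the index theorem, $\chi(E)$ is an integer, and it is the Euler characteristic of $E$ when $E$ is holomorphic. Since $H^6(X,\Z)$ is torsion free, topological bundles of a given rank $r\geq3$ are determined by their Chern classes \cite{Pe}, hence by $c_1$, $c_2$, and $\chi$.

\begin{remark}\label{degree}
Every line bundle on $X$ has degree zero on the fibres, because $H^2(X,\Z)$ comes from $S$. Let $F$ be a coherent subsheaf of a holomorphic bundle $E$. Outside a proper analytic subset of $S$, the quotient $E/F$ is flat over $S$. For $p$ in this open set, $F$ is locally free along $T_p$, and $F|_{T_p}$ is a subsheaf of $E|_{T_p}$ of degree $\deg(\det F|_{T_p})=0$.
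\end{remark}

\subsection{Line bundles}\label{line bundles}
Since $c$ is of type $(1,1)$ and $S$ is K\"ahler, $\pi$ has a connection form $\theta$ of type $(1,0)$ such that $d\theta$ is the pullback of a $(1,1)$-form. The form $\bar\theta$ is $\bar\partial$-closed and trivialises $R^1\pi_*\cO_X$. Therefore $H^1(X,\cO)=\C[\bar\theta]$, the map $H^2(S,\cO)\to H^2(X,\cO)$ is injective, and
\[ NS(X)=\pi^*NS(S). \]
The operators $\bar\partial+w\bar\theta$, $w\in\C$, define a line bundle $\cU$ on $X\times\C$. Its restrictions satisfy $\cU_w\otimes\cU_{w'}=\cU_{w+w'}$, and they exhaust the line bundles on $X$ with $c_1=0$. Restriction to any fibre identifies $T^*:=\mathrm{Pic}^0(T)$ with $\C/\Lambda'$ for a lattice $\Lambda'$. For $\ell\in\Lambda'$, we have $\cU_\ell=\pi^*L_\ell$ for a unique $L_\ell\in\mathrm{Pic}(S)$. As $\pi^*\omega_i=0$, both $\omega_1$ and $\omega_2$ occur among the classes $c_1(L_\ell)$.

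\subsection{The spectral cover}
Let $E$ be a holomorphic bundle of rank $r$ on $X$. As in \cite{BM2}, consider the sheaf
\[ \widetilde{\mathcal L}:=R^1\pi_*(E\otimes\cU) \]
on $S\times\C$. Translation by $\ell\in\Lambda'$ takes it to $\widetilde{\mathcal L}\otimes L_\ell$. Locally, $R\pi_*(E\otimes\cU)$ is represented by a square matrix with cokernel $\widetilde{\mathcal L}$. The determinant of this matrix vanishes at $(p,w)$ exactly when $E\otimes\cU_w$ has a non-zero section on $T_p$.

The determinant is not identically zero. Otherwise, choose $w_0,\dots,w_r$ distinct modulo $\Lambda'$, and let $F\subset E$ be the image of $\bigoplus_i\pi^*\pi_*(E\otimes\cU_{w_i})\otimes\cU_{-w_i}$. On a general fibre, $F$ is a quotient of a semistable bundle of degree zero, and it has degree zero by Remark \ref{degree}. It is therefore semistable. But it has rank at most $r$ and contains $r+1$ non-isomorphic line bundles of degree zero, which is impossible.

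The determinant thus defines a $\Lambda'$-invariant divisor on $S\times\C$. It descends to a divisor $D_E$ on the relative Jacobian $Y:=S\times T^*$, the \emph{spectral cover} of $E$. By Grothendieck-Riemann-Roch, the slice of $D_E$ over a general point of $T^*$ is a divisor on $S$ of class $\eta(E)$.

\begin{definition}
We denote by $\Gamma\subset c^\perp$ the monoid generated by the classes of smooth connected curves in $S$ that are orthogonal to $c$.
\end{definition}

Recall from \cite{SD} that a complete linear system on $S$ without fixed components has no base points, and that its general member is a smooth connected curve or a sum of smooth fibres of an elliptic fibration. An irreducible curve is either smooth and rational, or moves in such a system. Hence $\Gamma$ consists of the sums of base point free classes in $c^\perp$ and smooth rational curves in $c^\perp$, and it contains every irreducible curve in $c^\perp$.

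\begin{theorem}\label{necessary}
Every holomorphic vector bundle $E$ on $X$ satisfies $\eta(E)\in\Gamma$. Moreover, if $\eta(E)=0$, then $c_3(E)=0$.
\end{theorem}

\begin{proof}
Let $D$ be a reduced irreducible component of $D_E$ that is not of the form $S\times\{z\}$. Its slices $D_z$, $z\in T^*$, are non-zero effective divisors on $S$ with a common class $\eta_D$. The class $\eta(E)$ is the sum of the $\eta_D$, counted with multiplicity.

We first show that $\eta_D\in c^\perp$. Let $\widetilde D\subset S\times\C$ be the preimage of $D$, and set $\mathcal G=\widetilde{\mathcal L}\otimes\cO_{\widetilde D}$. This sheaf has the same generic rank $k\geq1$ on all components of $\widetilde D$. It is flat over the complement of a discrete subset of $\C$, and $\chi(S,\mathcal G_w)$ is constant there. For $w$ outside a countable set, $\mathcal G_w$ is a torsion sheaf with first Chern class $k\eta_D$. Since $\mathcal G_{w+\ell}\cong\mathcal G_w\otimes L_\ell$, Riemann-Roch gives
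\[ 0=\chi(\mathcal G_w\otimes L_\ell)-\chi(\mathcal G_w)=k\,\eta_D\cdot c_1(L_\ell) \]
for every $\ell\in\Lambda'$. Thus $\eta_D\cdot\omega_1=\eta_D\cdot\omega_2=0$.

If the divisors $D_z$ have a common component $C$, then $D=C\times T^*$ and $\eta_D=[C]$. If they do not, then $|\eta_D|$ has no fixed component. In both cases $\eta_D\in\Gamma$, and so $\eta(E)\in\Gamma$.

Suppose now that $\eta(E)=0$. As $S$ is K\"ahler, there is no component $D$ as above, so $D_E$ lies over a finite subset of $T^*$. For general $w$, the bundle $E\otimes\cU_w$ then has no cohomology on any fibre. Hence $\chi(E)=\chi(E\otimes\cU_w)=0$. Since $c_2(E)$ is torsion by \eqref{H4}, this means that $c_3(E)=0$.
\end{proof}

\begin{remark}
The heterotic anomaly condition $c_2(E)=c_2(X)$ implies $\eta(E)=0$. It therefore forces $c_3(E)=0$ for every holomorphic bundle, stable or not.
\end{remark}

\section{Variations of Hodge structure}

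Let $\mathbb V$ be a polarised integral variation of Hodge structure, effective of weight one or two, on a smooth irreducible quasi-projective variety $U$. Over a ball $\Delta\subset U$, we identify the complexified fibres with a single vector space $V$, carrying Hodge filtrations $F^\bullet_t$. A vector $u\in V$ then defines a holomorphic section $u''$ of the bundle $V/F^1$ over $\Delta$. Let $n$ be the rank of this bundle, $G$ the Zariski closure of the monodromy group, and $\g$ its Lie algebra.

We use two known results. The first is the Ax-Schanuel theorem \cite[Theorem 1.1]{BT}. Let $\check D$ be the orbit of the Hodge flag under the identity component of $G$, let $Z\subset\check D$ be an irreducible algebraic subvariety, and let $N$ be a component of the preimage of $Z$ under the period map $\Delta\to\check D$. If $\operatorname{codim}_UN<\operatorname{codim}_{\check D}Z$, then $N$ lies in a proper weak Mumford-Tate subvariety of $U$. In particular, the algebraic monodromy group of the Zariski closure of $N$ has dimension less than $\dim G$.

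The second is due to Bonnet \cite{Bo}: for any algebraic foliation on an irreducible variety, there is a dominant rational map whose very general fibre is the Zariski closure of a leaf.

\begin{proposition}\label{hodge}
Suppose that:

(a) $\dim U=n>0$, and the period map is an immersion at a general point;

(b) the only $G$-invariant ideals of $\g$ are $0$ and $\g$;

(c) $\g u+F^1_t=V$ for general $t\in U$ and general $u\in F^1_t$.

\noindent Let $\mathfrak L$ be a cocompact lattice in $V$ if the weight is one, and in $V_{\mathbb R}$ if the weight is two. Then, for every ball $\Delta\subset U$ and every holomorphic section $\nu$ of $V/F^1$ over $\Delta$, there exist $t\in\Delta$ and $u\in\mathfrak L$ such that $\nu(t)+u''(t)=0$.
\end{proposition}

\begin{proof}
Let $P$ be the total space of the algebraic vector bundle $F^1$. We claim that, for general $(t,u)\in P$, the section $u''$ has a non-degenerate zero at $t$.

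The kernel of the derivative of $u''$ at $t$ is identified with the kernel of the differential of the locally defined map $P\to V$, $(t,u)\mapsto u$. Suppose that it has generic dimension $k>0$. The connection is algebraic, so these kernels define an algebraic foliation on a Zariski open subset $P^0\subset P$. Locally, the leaf through $(t,u)$ projects isomorphically onto the $k$-dimensional locus $N_u=\{u''=0\}$. This locus is the preimage of $\{F\in\check D:u\in F^1\}$, which by (c) is smooth of codimension $n$ at $F_t$. Since $N_u$ has codimension $n-k$, the Ax-Schanuel theorem applies. Thus the algebraic monodromy group of the Zariski closure of a general leaf has dimension less than $\dim G$.

By Bonnet's theorem, after shrinking $P^0$, the closures of very general leaves are fibres of a morphism on $P^0$. Shrinking further, this morphism is a topological fibration with connected fibres. The fundamental group of a fibre therefore has normal image in $\pi_1(P^0)$, and $\pi_1(P^0)$ surjects onto $\pi_1(U)$. So the algebraic monodromy group of a fibre is normal in $G$, and it is finite by (b). A variation with finite monodromy on a quasi-projective variety has a locally constant period map. The period map is then constant on $N_u$, contradicting (a). This proves the claim.

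Choose a non-degenerate pair $(t_0,u_0)$ with $t_0\in\Delta$. In weight two, non-degeneracy is a Zariski open condition on the class of $u_0$ in $F^1_{t_0}/F^2_{t_0}$, by Griffiths transversality. We may therefore take $u_0$ real and of type $(1,1)$. In either weight, there are $u_j\in\mathfrak L$ with $u_j/j\to u_0$. The sections $(\nu+u_j'')/j$ converge to $u_0''$ uniformly near $t_0$. They consequently have a zero near $t_0$ for large $j$.
\end{proof}

\section{Curves on the threefold}

In this section and the next, we make the following assumption.
\begin{itemize}
\item[$(*)$] The algebraic dimension of $S$ is $0$ or $2$, and $S$ has no isotrivial elliptic fibration whose fibre class lies in $c^\perp$.
\end{itemize}

\subsection{Monodromy of a linear system}

\begin{proposition}\label{monodromy}
Let $C\subset S$ be a smooth connected curve of genus $g\geq1$ that is not a fibre of an isotrivial elliptic fibration. Let $U\subset|C|=\mathbb P^g$ be the set of smooth members. Then the variation $H^1(C_t,\Z)$ on $U$ satisfies conditions (a), (b), and (c) of Proposition \ref{hodge}.
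\end{proposition}

\begin{proof}
If $g=1$, then $G=SL_2$ and the assertion is clear. Let $g\geq2$, so that $S$ is projective.

We first find a non-trivial transvection in the monodromy group. By \cite{SD}, the morphism $S\to\Sigma\subset\mathbb P^g$ defined by $|C|$ is either birational onto a surface with rational double points, or of degree two onto a surface of minimal degree.

In the birational case, $\Sigma$ is not covered by lines. Its dual variety is therefore a hypersurface, and a general tangent hyperplane avoids the singular points and cuts out a curve with exactly one node. The dualising sheaf of this curve is the restriction of $\cO(C)$, so it has no base points, and the node is non-separating. The Picard-Lefschetz formula gives the transvection.

In the case of degree two, let $R\subset\Sigma$ be the branch curve. It is enough to find a smooth hyperplane section of $\Sigma$ that meets $R$ with multiplicity two at one point and transversally elsewhere. Indeed, exactly two branch points of the hyperelliptic curves $C_t$ collide there, so the square of the local monodromy is a non-trivial transvection. If some component of $R$ is not a line, a general hyperplane tangent to it has this property, by biduality.

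Suppose then that $R$ is a union of lines. Since $S$ is not uniruled, the general member of a one-parameter family of lines covering $\Sigma$ meets $R$ in at least three moving points. Among the surfaces of minimal degree, this leaves only the smooth quadric and the plane. On the quadric, $R$ contains lines of both rulings, and so it has a node. In the plane, $R$ consists of six lines, no four of which are concurrent. Each line meets five others, an odd number, so again $R$ has a node. In both cases, we take a general hyperplane through the node.

We now determine $\g$. The family $\mathrm{Pic}^g(C_t)$, $t\in U$, extends to a Lagrangian fibration on an irreducible hyperk\"ahler manifold, namely the moduli space of stable sheaves with Mukai vector $(0,[C],1)$ for a generic polarisation. For such a fibration, the real variation of Hodge structure is irreducible \cite[Lemma 5.5]{V2}, and the period map is either constant or generically finite \cite[Theorem 1]{Ba}. The monodromy is infinite, so (a) holds.

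Let $\tau\in\g$ be the logarithm of our transvection. It has rank one, and its image is spanned by a rational vector $\delta$. The Lie algebra $\g$ is semisimple \cite{D1}, so $V$ is a sum of irreducible $\g$-modules. The element $\tau$ acts non-trivially on exactly one of them, say $V_1$. Thus $V_1$ is an isotypic component, it contains $\delta$, and it is orthogonal to the other summands. Let $V_1,\dots,V_d$ be its translates under $G$. Their sum is the span of $G\delta$. It is defined over $\mathbb Q$ and is a sum of isotypic components, so it is a subvariation, and it equals $V$ by irreducibility.

An irreducible semisimple subalgebra of $\mathfrak{sp}(V_1)$ that is normalised by a non-trivial transvection is all of $\mathfrak{sp}(V_1)$ \cite[Theorem 1.4]{Ka}. Hence the ideal of $\g$ generated by $\tau$ is $\mathfrak{sp}(V_1)$, and
\[ \g=\mathfrak{sp}(V_1)\oplus\dots\oplus\mathfrak{sp}(V_d). \]
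The group $G$ permutes the factors transitively, which gives (b). Finally, the Lagrangian subspace $F^1_t$ is not contained in any $V_i^\perp$. A general $u\in F^1_t$ therefore has a non-zero component in every $V_i$, so that $\g u=V$. This gives (c).
\end{proof}

\subsection{Effective classes}

\begin{theorem}\label{curves}
Assume $(*)$.

(i) Let $C\subset S$ be a smooth connected curve orthogonal to $c$. Then the smooth members of $|C|$ over which $\pi$ has a holomorphic section are dense in $|C|$.

(ii) A class $\beta\in H^4(X,\Z)$ is the class of an effective $1$-cycle if and only if $\pi_*\beta\in\Gamma$.
\end{theorem}

\begin{proof}
Let $\mathcal C\to\Delta$ be the family of curves over a ball of smooth members of $|C|$; if $C$ is rational, $\Delta$ is a point. The pullback of $X$ to $\mathcal C$ has zero Chern class, so it has a smooth section $\sigma$. Put $\alpha=\sigma^*\theta$. Since $d\alpha$ is of type $(1,1)$, the form $\alpha^{0,1}$ is $\bar\partial$-closed on $\mathcal C$. It defines a holomorphic section $\nu$ of the bundle with fibres $H^1(C_t,\cO)=V/F^1_t$.

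For a smooth map $f:C_t\to T$, the section $\sigma+f$ is holomorphic if and only if $(\alpha+df)^{0,1}=0$. The forms $df$ are exactly the closed complex $1$-forms with periods in $\Lambda$. Hence $\pi$ has a holomorphic section over $C_t$ if and only if
\[ \nu(t)+u''(t)=0\quad\text{for some }u\in H^1(C,\Lambda). \]
This holds trivially in genus zero. In positive genus, $H^1(C,\Lambda)$ is a cocompact lattice in $V=H^1(C,\C)$, and Propositions \ref{hodge} and \ref{monodromy} give a solution in $\Delta$. This proves (i).

An irreducible curve $Z\subset X$ is either a fibre or a finite cover of an irreducible curve $C\subset S$. In the second case $[C]\in c^\perp$ by \eqref{H4}. In both cases, $\pi_*[Z]\in\Gamma$. Conversely, if $\pi_*\beta\in\Gamma$, then (i) gives an effective cycle $Z$ with $\pi_*[Z]=\pi_*\beta$. By \eqref{H4}, $\beta=[Z]+k[T]$ for some $k\geq0$.
\end{proof}

\begin{remark}
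The hypothesis on isotrivial fibrations cannot be dropped from Theorem \ref{curves}. Let $S$ be the Kummer surface of a product $F\times F'$ of elliptic curves, fibred over $F'/\pm1$. Take $\omega_1=\sigma_1-\sigma_0$ and $\omega_2=0$, where $\sigma_0,\sigma_1$ are two of the four $2$-torsion sections. Each singular fibre has a component that is not orthogonal to $c$. On each smooth fibre, $\cO(\omega_1)$ has order two, so a section of $\pi$ over it would give a non-zero class of type $(1,0)$ in $H^1(F,\Lambda)$. If $T$ is not isogenous to $F$, the class $[F]\in\Gamma$ is therefore not the image of an effective cycle.
\end{remark}

\section{Existence of holomorphic structures}

We now construct bundles from curves by a variant of the Serre construction. The usual obstruction to this construction can be made to vanish on $X$, because $R\pi_*\cU_w=0$ for $w\notin\Lambda'$.

\begin{theorem}\label{main}
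Assume $(*)$. A topological complex vector bundle of rank $r\geq4$ on $X$, with Chern classes $c_1,c_2,c_3$, admits a holomorphic structure if and only if:

(i) $c_1\in\pi^*NS(S)$;

(ii) $c_2$ is the class of an effective $1$-cycle, or equivalently $\pi_*c_2\in\Gamma$;

(iii) $c_3=0$ if $c_2$ is a torsion class.
\end{theorem}

\begin{proof}
The conditions are necessary by Section \ref{line bundles} and Theorem \ref{necessary}. The two forms of (ii) are equivalent by Theorem \ref{curves}.

Suppose that the conditions hold. Write $c_1=\pi^*a$ with $a\in NS(S)$, and put $\chi=\frac12(c_3-c_1c_2)\in\Z$. It suffices to construct a holomorphic bundle of rank at most four with invariants $c_1,c_2,\chi$, and then to add a trivial bundle.

For every $k\geq2$, there is a rank-2 bundle $W_k$ on $S$ with trivial determinant and $c_2(W_k)=k$. It is an extension of the ideal sheaf of $k$ distinct points by $\cO_S$; the Cayley-Bacharach condition holds because $K_S$ is trivial. If $c_2$ is torsion, then $c_2=k[T]$ for some $k\geq2$, and the rank-3 bundle $\pi^*(W_k\oplus\cO(a))$ has the required invariants.

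Assume from now on that $c_2$ is not torsion. By Theorem \ref{curves}, $\pi_*c_2=\sum_{i=1}^l[C_i]$ with $l\geq1$, where each $C_i$ is a smooth connected curve that lifts to a curve $Z_i\subset X$. The $C_i$ need not be distinct, and when they coincide we use translates of the same lift. After general translations by $T$, the $Z_i$ are disjoint. Their union $Z$ is a smooth curve, and
\[ c_2=[Z]+k[T]\quad\text{for some }k\geq2. \]

There is a line bundle $H$ on $S$ of positive degree on every $C_i$. This is clear if $S$ is projective. If $S$ has algebraic dimension zero, then $NS(S)$ is negative definite, so distinct irreducible curves are linearly independent and $H$ can be found in their span.

Choose a line bundle $Q$ on $Z$ with $\chi(Q)=-\chi$, and a point $w\notin\Lambda'$. For a multiple $j$ of $m$, set
\[ A=\pi^*\big(H^j\oplus H^j(a)\big)\otimes\cU_w,\qquad B=\pi^*(W_k\otimes H^{-j}). \]
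For large $j$, the rank-2 bundles $B^*\otimes Q$ and $A\otimes K_Z\otimes Q^{-1}$ on the curve $Z$ are globally generated, so both have nowhere vanishing sections. The first section is a surjection $B\to Q$. Its kernel $\mathcal K$ is locally isomorphic to $\mathcal I_Z\oplus\cO_X$.

Since $R\pi_*\cU_w=0$, all the groups $\mathrm{Ext}^i(B,A)$ vanish. Using the triviality of $K_X$, we obtain
\[ \mathrm{Ext}^1(\mathcal K,A)\cong\mathrm{Ext}^2(Q,A)\cong H^0(Z,A\otimes K_Z\otimes Q^{-1}). \]
The second section therefore defines an extension
\[ 0\to A\to E\to\mathcal K\to0 \]
whose connecting map $A^*\to\mathcal Ext^1(\mathcal K,\cO_X)=K_Z\otimes Q^{-1}$ is surjective. Hence $\mathcal Ext^1(E,\cO_X)=0$. As $\mathcal K$ has homological dimension one, $E$ is locally free of rank four.

In K-theory, $[E]=[A]+[B]-[Q]$. Topologically, $A\oplus B$ is the pullback of a bundle on $S$ with first Chern class $a$ and with second Chern class congruent to $k$ modulo $j$. It follows that
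\[ c_1(E)=\pi^*a,\qquad c_2(E)=k[T]+[Z],\qquad \chi(E)=-\chi(Q)=\chi. \qedhere \]
\end{proof}

\section{Stable bundles}

We end by constructing bundles from smooth spectral covers. Assumption $(*)$ is not needed here. Fix an integer $r\geq3$ and a very ample class $\eta\in c^\perp$, with $\eta^2=2g-2$. Let $M$ be a line bundle of degree $r$ on $T^*$, and consider the very ample line bundle $L=\cO(\eta)\boxtimes M$ on $Y=S\times T^*$.

\subsection{Smooth spectral covers}
Let $U\subset|L|$ be the set of smooth surfaces $D$ for which the projection $\gamma:D\to S$ is finite. It is open, and it is non-empty because three general members of $|\eta|$ have no common point. Let $\varphi:D\to T^*$ be the other projection, and let $\mathbb V$ be the variation with fibres $\ker(H^2(D,\Z)\to H^4(Y,\Z))$. We have $K_D=L|_D$ and $h^0(K_D)=r(g+1)$, while $h^{2,0}(Y)=1$. Therefore
\[ n=r(g+1)-1=\dim U, \]
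and $V/F^1$ is the kernel of the trace map $H^2(D,\cO)\to H^2(S,\cO)$.

\begin{proposition}\label{surfaces}
The variation $\mathbb V$ satisfies conditions (a), (b), and (c) of Proposition \ref{hodge}.
\end{proposition}

\begin{proof}
Let $D=\{s=0\}$ be general. Along $D$, write $ds=(d_Ss,\partial_zs)$ according to the splitting $\Omega_Y=\Omega_S\oplus\cO$, and let $N\subset D$ be the zero scheme of $d_Ss$. It consists of the singular points of the curves $D_z\in|\eta|$.

The sections of $\cO(\eta)$ with more than one singular point have codimension at least two. So each $D_z$ has at most one singular point, and only finitely many $D_z$ are singular. The variety of pairs $(s,x)$ with $x\in N$ is smooth, so $N$ is reduced. Its cardinality is
\[ c_2(\Omega_S\otimes L)\cdot L=r(6g+18). \]
Two points of $Y$ over distinct points of $T^*$ impose six independent linear conditions on $s$ by lying in $N$. The corresponding incidence variety is irreducible. Hence the monodromy action on $N$, as $s$ varies, is doubly transitive.

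The Koszul complex of $d_Ss$ gives an exact sequence on $D$,
\[ 0\to L^{-1}\to\gamma^*T_S\to\mathcal I_N\otimes L\to0. \]
We have $H^1(D,L^{-1})=0$ by Kodaira vanishing. We also have $H^0(D,\gamma^*T_S)=0$, because $H^0(Y,T_S)$ and $H^1(Y,T_S\otimes L^{-1})$ vanish by the K\"unneth formula. Thus $W:=H^0(D,L)$ injects into $H^0(N,L)$.

The functions $\psi$ on $N$ with $\psi W\subset W$ form an algebra, so they are the functions that are constant on the blocks of a partition of $N$. For general $s$, this partition is invariant under monodromy. By double transitivity, it has a single block or consists of single points. In the second case we would have $W=H^0(N,L)$, since $L$ has no base points. This is impossible, because $\dim W=r(g+1)<|N|$. So every such $\psi$ is constant.

Now let $f\in H^0(Y,L)$ represent a tangent vector in the kernel of the differential of the period map. Then the Kodaira-Spencer class of $f$ annihilates every $q\in H^0(K_D)=W$. By the cohomology sequence of
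\[ 0\to T_D\otimes L\to T_Y\otimes L|_D\xrightarrow{\ ds\ }L^2|_D\to0, \]
the product $fq$ is the contraction of $ds$ with a section of $T_Y\otimes L|_D$. On $N$, this reads $fq=q'\partial_zs$ for some $q'\in W$. As $D$ is smooth, $\partial_zs$ has no zero on $N$, and the function $\psi=f/\partial_zs$ satisfies $\psi W\subset W$. It is therefore constant, so $f|_D$ is a constant multiple of $\partial_zs$. But $\partial_zs$ does not extend to $Y$: its image in $H^1(Y,\cO)$ is the derivative of $L$ under translation by $T^*$, which is non-zero. Hence $f|_D=0$, proving (a).

The monodromy group of the vanishing cohomology of an even-dimensional hyperplane section is finite or Zariski dense in the orthogonal group \cite[4.4]{D2}. By (a), it is not finite. So $\g=\mathfrak{so}(V)$, which is simple because $\dim V\geq2n>4$. This gives (b). By (a) and Griffiths transversality, $F^1\neq F^2$. For $u\in F^1\setminus F^2$, the hyperplane $\g u=u^\perp$ does not contain $F^1$, which gives (c).
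\end{proof}

\subsection{Existence of irreducible bundles}
A bundle of rank $r$ is \emph{irreducible} if it has no coherent subsheaf of rank strictly between $0$ and $r$. Such a bundle is stable with respect to every Gauduchon metric.

\begin{theorem}\label{stable}
Let $r\geq3$ and let $\eta\in c^\perp$ be very ample. For every $a\in NS(S)$ and every $\chi\in\Z$, there is an irreducible holomorphic bundle $E$ of rank $r$ on $X$ with
\[ c_1(E)=\pi^*a,\qquad\pi_*c_2(E)=\eta,\qquad\chi(E)=\chi. \]
In particular, if $m=1$, then every topological bundle of rank at least three with $c_1\in NS(X)$ and $\pi_*c_2$ very ample admits an irreducible holomorphic structure.
\end{theorem}

\begin{proof}
For $D\in U$, let $X_D=X\times_SD$, with projections $\rho:X_D\to D$ and $\tilde\gamma:X_D\to X$. As in \cite{BM2}, the bundle $E$ will be the direct image of a line bundle on $X_D$. We work with the family $\mathcal D\to\Delta$ over a ball $\Delta\subset U$, and identify the integral cohomology groups of its fibres.

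We first construct a topological line bundle. The real $(1,1)$-form
\[ \kappa=\frac{i}{2\pi}\left(dw\wedge\bar\theta-d\bar w\wedge\theta\right) \]
on $X\times T^*$ restricts on each $T_p\times T^*$ to the Chern form of the Poincar\'e bundle. The class of this restriction is $\sum u_i\otimes e_i^*$, where $u_1,u_2$ is a basis of $H^1(T^*,\Z)$ and $e_1^*,e_2^*\in H^1(T,\Z)$ is dual to $e_1,e_2$. In the Leray spectral sequence of $\rho$,
\[ d_2\Big(\sum\varphi^*u_i\otimes e_i^*\Big)=\pm\sum\varphi^*u_i\cup\gamma^*\omega_i\in H^3(D,\Z). \]
By the Lefschetz theorem, the Gysin map $H^3(D,\Z)\to H^5(Y,\Z)\cong H^1(T^*,\Z)$ is an isomorphism. It sends this class to $\pm\sum(\omega_i\cdot\eta)u_i=0$. Hence $\sum\varphi^*u_i\otimes e_i^*$ lifts to a class $e\in H^2(X_D,\Z)$.

Over the whole family, $e$ is represented by a closed form $\kappa+\rho^*b$, where $b$ is a real $2$-form on $\mathcal D$. As $\kappa$ is of type $(1,1)$, we have $\bar\partial b^{0,2}=0$. For $v\in H^2(D,\Z)$, put $e_v=e+\rho^*v$. The image of $e_v$ in $H^2(X_{D_t},\cO)$ is $\rho^*\nu_v(t)$, where
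\[ \nu_v(t)=[b^{0,2}]+v^{0,2}\in H^2(D_t,\cO) \]
depends holomorphically on $t$. If $\nu_v(t)=0$, then $e_v$ is the Chern class of a holomorphic line bundle $\mathcal M$ on $X_{D_t}$, and $E=\tilde\gamma_*\mathcal M$ is a bundle of rank $r$.

We next compute the invariants that this bundle would have. Let $F$ be the class of a fibre of $\varphi$. Integrating along the fibres of $\rho$ gives $\rho_*e=0$ and $\rho_*e^2=-2F$. The Todd classes of $X_D$ and $X$ are pulled back from $D$ and $S$. Riemann-Roch and the norm formula for the determinant then give $\eta(E)=\gamma_*F=\eta$ and
\begin{equation}\label{invariants}
c_1(E)=\tilde\gamma_*e+\pi^*\big(\gamma_*v+c_1(\gamma_*\cO_D)\big),\qquad\chi(E)=\chi_0-v\cdot F.
\end{equation}
Here $\chi_0=\int\exp(e)\,td(X_D)$ is an integer, by the index theorem. By the Lefschetz theorem, the map
\[ H^2(D,\Z)\to H^4(Y,\Z)\cong H^2(S,\Z)\oplus\Z,\qquad v\mapsto(\gamma_*v,\,v\cdot F), \]
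is surjective. Since $\pi^*$ is onto $H^2(X,\Z)$, we can fix $v$ so that the right-hand sides of \eqref{invariants} are $\pi^*a$ and $\chi$.

For this $v$, the class $\tilde\gamma_*e_v$ lies in $NS(X)$. Its image in $H^2(X,\cO)$ is the pullback of the trace of $\nu_v(t)$. By Section \ref{line bundles}, this trace vanishes for all $t$, so $\nu_v$ is a section of $V/F^1$. Propositions \ref{hodge} and \ref{surfaces} now provide $t\in\Delta$ and an integral vanishing class $u$ with $\nu_{v+u}(t)=0$. Replacing $v$ by $v+u$ does not change \eqref{invariants}. We obtain a bundle $E=\tilde\gamma_*\mathcal M$ with the required invariants.

It remains to show that $E$ is irreducible. Restricting $\mathcal M$ to the fibres of $\rho$ defines a holomorphic map $D_t\to T^*$. It induces the same map on $H^1$ as $\varphi$, so it differs from $\varphi$ by a constant. For general $p\in S$, the bundle $E|_{T_p}$ is therefore a sum of $r$ pairwise distinct line bundles of degree zero, indexed by $\gamma^{-1}(p)$. By Remark \ref{degree}, a subsheaf of $E$ of rank $k$ restricts to the sum of $k$ of them, for all $p$ in a dense Zariski open set $S^0$ over which $\gamma$ is \'etale. The corresponding $k$ points vary continuously with $p$, so they form an open and closed subset of $\gamma^{-1}(S^0)$. As $D_t$ is irreducible, $k=0$ or $k=r$.

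The last assertion holds because, when $m=1$, the class $\pi_*c_2$ determines $c_2$ by \eqref{H4}.
\end{proof}

\begin{remark}
On a projective threefold, stable bundles with given rank, $c_1$, and $c_2$ form a bounded family \cite{Mar}, so $c_3$ takes finitely many values. In Theorem \ref{stable} with $a=0$, it takes every even value.
\end{remark}

\begin{remark}
If $m=1$ and every non-zero class of $\Gamma$ is very ample, the criterion of Theorem \ref{main} also holds in rank three. This follows from Theorems \ref{necessary} and \ref{stable}, together with the bundles $\pi^*(W_k\oplus\cO(a))$. For example, let $NS(S)$ have an orthogonal basis $h,\omega_1,\omega_2$ with $h^2=4$, $\omega_1^2=\omega_2^2=-4$, and $h$ ample. Then $h$ is very ample \cite{SD}, $\Gamma=\mathbb Nh$, and $X$ is simply connected. A topological bundle of rank at least three on this threefold has a holomorphic structure if and only if $c_1\in\Z\pi^*h$ and either $\pi_*c_2$ is a positive multiple of $h$, or $c_2=0$ and $c_3=0$.
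\end{remark}

\end{document}
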